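\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}

\title[Prescribed packings in every genus]
{Combinatorially Prescribed Packings and Conformal Maps\\
on Surfaces of Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schramm's theorems on packings and conformal maps with shapes prescribed up
to homothety are extended from the plane to all closed oriented surfaces.
Given a graph on such a surface and a smooth Jordan domain for each vertex,
there is a dilation structure on the surface in which copies of these
domains form a packing whose nerve is the graph. In genus $g\ge2$, at most
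$2g-2$ of the copies are branched. Neither the branching nor the dilations
can be avoided in general. For triangulations and strictly convex domains
we classify all the packings. We also prove that every compact bordered
Riemann surface is conformally the complement, in a dilation surface, of
homothetic copies of arbitrarily prescribed nonseparating continua.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Packing Theorems}
By the Circle Packing Theorem of Koebe, Andreev and Thurston, every finite
planar graph is the nerve, or contact graph, of a packing of round disks.
Schramm \cite{Sch1} showed that one may instead prescribe a smooth convex
body for each vertex, and pack homothetic images of these bodies. He later
proved uniqueness theorems \cite{Sch2} and removed the convexity assumption
\cite{Sch3}. For circles there is also a theorem on every closed oriented
surface \cite[Ch.~13]{Th}. We prove such a theorem for arbitrary smooth
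shapes.

The word `homothetic' has a meaning on a surface when its charts are related
by homotheties. Such surfaces are called dilation surfaces \cite{DFG}. In
genus $g\ge2$ they have cone points, and a set containing a cone point of
angle $2\pi k$ will be a $k$-fold branched cover of its prototype. We call
it a $k$-fold copy; a $1$-fold copy is an ordinary homothetic image.
Precise definitions are in Section~2.

\begin{proclaim}{7.1 Surface Packing Theorem}
Let a finite simple graph be embedded in a closed oriented surface of genus
$g$. For each vertex $v$ let $P_v\subset\C$ be a closed Jordan domain with
$C^1$ boundary. Then the graph is realized on a dilation surface of genus
$g$ by a packing $(Q_v)$ in which $Q_v$ is a $k_v$-fold copy of $P_v$, and
$\sum_v(k_v-1)\le\max(0,2g-2)$.
\end{proclaim}

In particular every finite simple graph, planar or not, is the nerve of a
packing with prescribed shapes. The case $g=0$ is the planar theorem quoted
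above.

One would like to have no branching, and to use translation surfaces only.
Both strengthenings are false. For a triangulation of genus $g\ge1$ and
strictly convex shapes, $\sum(k_v-1)$ always equals $2g-2$ (Theorem~4.1).
For every triangulation of genus $2$ there are strictly convex shapes that
cannot be packed on any translation surface (Proposition~4.3).

Theorem~4.1 also describes all the packings of a triangulation by strictly
convex shapes. They fall into classes that do not depend on the shapes.
Within a class, the normal direction at one contact may be chosen freely,
and it determines both the surface and the packing.

Packings of round disks on translation surfaces are studied in
\cite{Le,Mi}. The branched vertices have a combinatorial counterpart in the
Schnyder woods of \cite{GKL}. We know of no earlier packing theorem for
general shapes prescribed up to homothety in genus $g\ge2$.

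\subsection*{Conformal Mappings}
Theorem~9.1 of \cite{Sch1}, which builds on \cite{CMS}, maps a finitely
connected planar domain conformally onto one whose holes are homothetic to
given convex sets. Brandt \cite{Br} and Harrington \cite{Ha} allow holes of
any shape, and \cite{Sch3} gives another proof, which also applies to
periodic domains. Theorem~6.1 below removes the restriction on the genus.
Here is a special case.

\begin{proclaim}{6.2 Corollary}
Let $G$ be the interior of a compact Riemann surface of genus $g\ge1$ with
$n\ge1$ boundary curves. Let $P_1,\dots,P_n$ be planar continua with
connected complements, none of them a point. Then $G$ is conformally
equivalent to $X-\bigcup_jQ_j$, where $X$ is a dilation surface, the $Q_j$
are disjoint, and $Q_j$ is an unbranched copy of $P_j$ corresponding to the
$j$-th boundary curve. The cone points of $X$ can be placed at any effective
divisor of degree $2g-2$ in $G$.
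\end{proclaim}

Our target surfaces are closed. The prescribed outer Jordan curve that is
allowed in Theorems 8.3 and 9.1 of \cite{Sch1} has no counterpart here, and
we prove uniqueness only for strictly convex shapes.

\subsection*{The Method}
On a dilation surface lengths are defined only locally, but directions are
global. We therefore take directions as the unknowns: the normals at the
contacts of a packing, and the argument of the derivative of a conformal
map.

Several ideas are borrowed. The use of invariance of domain is Thurston's,
and our direction systems are relatives of the angle structures of
\cite{CdV,Ri}. Deforming a shape to a disk, in order to use a degree
argument, follows the planar theory \cite{Ha}. Obtaining a packing as a
limit of conformal maps is Koebe's idea \cite{Ko}, carried out for general
planar shapes in \cite{Sch3}.

\subsection*{Organization of the paper}
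Section~2 fixes the terminology. Section~3 shows that every triangulation
of positive genus has a direction system, and Section~4 treats strictly
convex shapes; both are elementary. Section~5 contains two estimates, which
give the mapping theorem in Section~6. The Surface Packing Theorem is proved
in Section~7.

\section{Basic Definitions and Notations}

Surfaces are connected and oriented, graphs are finite and simple, and
triangulations are simplicial. A triangulation $T$ of genus $g$ has vertex
set $V$ and edge set $E$. Its graph is $3$-connected, with $3|V|+6g-6$ edges
and $2|V|+4g-4$ faces. The vertices of a face $t=uvw$ are listed
counterclockwise.

A \emph{homothety} is a map $z\mapsto az+b$ with $a>0$. A \emph{dilation
structure} $\omega$ on a Riemann surface is a family of nonzero meromorphic
differentials, on the sets of an open cover, whose ratios are positive and
locally constant. We write $\omega$ also for a local representative. Away
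from zeros and poles, the primitives of $\omega$ are charts related by
homotheties.

The vectors $\xi$ with $\omega(\xi)>0$ form the \emph{direction field} of
$\omega$, which determines $\omega$ and has index $-d$ at a point of order
$d$. A nonsingular direction field comes from a dilation structure exactly
when its angle in conformal coordinates is harmonic (compare \cite{Ve}). If
$\omega$ and $\eta$ have the same zeros and poles and homotopic direction
fields, then
\[
\omega=e^{\psi+i\phi}\eta, \tag{2.1}
\]
where $\phi$ is a single-valued harmonic function and $\psi+i\phi$ is
locally holomorphic.

A \emph{dilation surface} of genus $g\ge1$ is a closed Riemann surface with
a dilation structure that has no poles. It has $2g-2$ zeros, or cone points,
counted with multiplicity. It is a \emph{translation surface} if $\omega$
has a global representative. By convention, the dilation surface of genus
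$0$ is $(\hat\C,dz)$.

A \emph{shape} is a compact connected set $P\subset\C$ with connected
complement and more than one point. A \emph{smooth disk} is a shape bounded
by a regular $C^1$ Jordan curve. We translate each shape so that it contains
$0$, as an interior point if it has any. Put $P^{[k]}=\{w:w^k\in P\}$, where
$k>1$ is allowed only if $P$ has interior. A \emph{$k$-fold copy} of $P$ is
the image of $P^{[k]}$ under a conformal embedding of a neighborhood of it
which carries the dilation structure $d(w^k)$ to $\omega$. A primitive of
$\omega$ projects the copy onto some $rP+b$. We call $r$ the \emph{size} of
the copy; it depends on the representative of $\omega$.

A \emph{packing} is a family $(Q_v)$ of copies of smooth disks with disjoint
interiors. No three of them have a common point. A packing in $X$
\emph{realizes} a graph embedded in a surface $S$ if the following hold.
First, $Q_u$ meets $Q_v$, for $u\ne v$, exactly when $uv$ is an edge.
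Second, some orientation preserving homeomorphism $S\to X$ takes each $v$
into the interior of $Q_v$, and each edge $uv$ to an arc that lies, except
for one point, in the interiors of $Q_u$ and $Q_v$. Every embedded graph is
an induced subgraph of a triangulation of the same surface, so it is enough
to realize triangulations.

We use freely the classical facts on the boundary behavior of conformal maps
and on conjugate functions; see \cite{Du,Po}. The letter $C$ denotes
constants that do not depend on the running parameters.

\section{Direction Systems}

\medskip\noindent\textbf{3.1 Definition.}
A \emph{direction system} on $T$ assigns an angle $\theta(uv)\in\R/2\pi\Z$
to each directed edge, so that $\theta(vu)=\theta(uv)+\pi$, and so that at
each corner $u$ of each face $t=uvw$ the difference $\theta(uw)-\theta(uv)$
has a representative $\alpha_{u,t}\in(0,\pi)$. A \emph{class} is a connected
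component of the space of direction systems.
\medskip

The three numbers $\alpha$ of a face have a sum in $(0,3\pi)$ which is
congruent to $\pi$. Hence the sum is $\pi$. Around a vertex $v$ they add up
to $2\pi k_v$, for an integer $k_v\ge1$. Counting faces gives
\[
\sum_v(k_v-1)=2g-2. \tag{3.1}
\]

\begin{proclaim}{3.2 Direction Lemma}
Every triangulation of genus $g\ge1$ has a direction system.
\end{proclaim}

\begin{proof}
Let $\Gamma$ be the cubic graph dual to $T$. The edges of $T$ dual to an
edge cut of $\Gamma$ contain a cycle, so $\Gamma$ is $3$-edge-connected.
Give the dual edge that leaves the face $uvw$ across $uv$ the direction
$\theta(uv)-\pi/2$. The requirement becomes:
\begin{itemize}
\item[($*$)] at each vertex of degree $3$, the counterclockwise angle from
the direction of an outgoing edge to that of the next one lies in $(0,\pi)$.
\end{itemize}

We build up $\Gamma$ through subdivisions $H$ of cubic graphs, in the manner
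of Barnette and Gr\"unbaum \cite{BG}. A \emph{link} of $H$ is a path joining
vertices of degree $3$ in $H$ whose inner vertices have degree $2$ in $H$.
Each link will carry a single direction, which is reversed when the link is.

The cycles of $\Gamma$ generate the homology of the surface, so one of them,
$Z$, is nonseparating. The surface cut along $Z$ is connected, and so is its
$1$-skeleton. Hence some path leaves $Z$ on the left and first returns to it
on the right. Its ends are distinct, because $\Gamma$ is cubic. This path
and $Z$ form three links which have the same cyclic order at their two ends.
The directions $0,2\pi/3,4\pi/3$, in that order, satisfy ($*$).

Suppose that $H\ne\Gamma$ satisfies ($*$). Some edge outside $H$ meets $H$,
necessarily at an inner vertex of a link $L$. Deleting the two end edges of
$L$ leaves $\Gamma$ connected. In what remains, take a shortest path from
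the inner vertices of $L$ to the other vertices of $H$. It meets $H$ only at
its ends, which are inner vertices of $L$ and of another link $L'$.

Condition ($*$) is open, so we may assume that the directions of $L$ and
$L'$ are not parallel. At each end, we want the direction of the new path to
point to the side of the link on which the path actually leaves. This
confines its direction to two open half circles. They are not opposite, so a
choice is possible. At each new vertex of degree $3$, two of the angles are
now less than $\pi$ and the third equals $\pi$. A small change in the
direction of one part of $L$ and of one part of $L'$ gives ($*$). Repeating
this step, we reach $\Gamma$.
\end{proof}

\section{Packing Convex Bodies}

\begin{proclaim}{4.1 Classification Theorem}
Let $T$ be a triangulation of genus $g\ge1$, and let the $P_v$ be strictly
convex smooth disks. Consider packings of copies $Q_v$ of the $P_v$ that
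realize $T$ on dilation surfaces.
\begin{enumerate}
\item In such a packing adjacent copies have exactly one common point. The
outer normals $\theta(uv)$ of $Q_u$ at its contacts with the $Q_v$ form a
direction system, and $Q_v$ is a $k_v$-fold copy, with $k_v$ as in
\textup{(3.1)}.
\item Given a class, a directed edge $e_0$ and an angle $\theta_0$, there is
exactly one such packing, up to isomorphism of dilation surfaces, whose
direction system lies in the class and has $\theta(e_0)=\theta_0$.
\end{enumerate}
\end{proclaim}

\begin{proof}[Proof of (1)]
By strict convexity there are finitely many contact points. The union of the
copies is connected and contains the graph of $T$. So each component of its
complement, or \emph{interstice}, is a disk bounded by arcs that meet in
cusps. If an interstice has $j$ arcs and contains $z$ zeros of $\omega$,
then by Gauss--Bonnet its arcs turn through a total angle $(j-2)\pi-2\pi z$.
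This is positive, so $j\ge3$. By Euler's formula there are at most
$3|V|+6g-6$ contact points, and the edges of $T$ account for all of them.
Thus every interstice has $j=3$ and $z=0$, and its arcs turn through
positive angles with sum $\pi$. Finally, the boundary of a $k$-fold copy
turns through $2\pi k$.
\end{proof}

To prove (2) we first look at one face $t=uvw$, and omit $t$ from the
subscripts of $\alpha$. Let $p_u(\theta)$ be the point of $\partial P_u$
with outer normal $e^{i\theta}$. Put
\[
d_u=p_u(\theta(uw))-p_u(\theta(uv)),
\]
and define $d_v,d_w$ by cyclic permutation. Homothetic images of
$P_u,P_v,P_w$ with sizes $r_u,r_v,r_w$ can be placed so as to touch with the
normals $\theta$ if and only if the chords between the contact points close
up:
\[
r_ud_u+r_vd_v+r_wd_w=0. \tag{4.1}
\]

\begin{proclaim}{4.2 Face Lemma}
Equation \textup{(4.1)} has a positive solution, unique up to a factor. Put
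$J_t(uv)=\log(r_u/r_v)$, and define $J_t(vw)$ and $J_t(wu)$ likewise.
\begin{enumerate}
\item If $\theta(uv)$ increases and the directions of the other two edges
are fixed, then $J_t(uv)$ strictly increases, while $J_t(vw)$ and $J_t(wu)$
strictly decrease.
\item For each $\eps>0$ there is a $C_\eps$ such that $\alpha_u\ge\eps$
implies $r_u\le C_\eps r_v|d_v|$ and $r_u\le C_\eps r_w|d_w|$.
\end{enumerate}
\end{proclaim}

\begin{proof}
Rotate the picture so that $\theta(uv)=-\pi/2$. The direction of a chord
lies strictly between the tangent directions at its ends, so
\[
\arg d_u\in(0,\alpha_u),\quad \arg d_v\in(\pi-\alpha_v,\pi),\quad
\arg d_w\in(\pi+\alpha_u,2\pi-\alpha_v). \tag{4.2}
\]
The three angles between consecutive vectors lie in $(0,\pi)$, which gives
the first assertion.

Increase $\theta(uv)$ by a small $\eps>0$. Then $d_u$ and $d_v$ change by
small vectors with arguments in $(\pi,\pi+\eps)$. The new chords therefore
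satisfy $r_ud_u'+r_vd_v'+r_wd_w=-\tau$, where $\tau$ is small and
$0<\arg\tau<\eps$. By (4.2), $\tau=ad_u'-bd_v'$ with small $a,b>0$. So the
new solution is $(r_u+a,\,r_v-b,\,r_w)$. Since $J_t$ is continuous, (1)
follows.

If $\alpha_u\ge\eps$, compactness and strict convexity give a lower bound
for $|d_u|$, and for the distance from $\arg d_u$ to the ends of its interval
in (4.2). Hence the sines of the angles that $d_u$ makes with $d_v$ and
$d_w$ are bounded below. Taking the components of (4.1) normal to $d_w$ and
to $d_v$, we get (2).
\end{proof}

\begin{proof}[Proof of Theorem 4.1(2)]
Fix $\theta^0$ in the class, with angles $\alpha^0$. For $\delta\in\R^E$,
turn both directions of each edge $e$ by $\delta_e$. The angles become
\[
\alpha_{u,t}=\alpha^0_{u,t}+\delta_{uw}-\delta_{uv}\qquad(t=uvw).
\]
Let $\mathcal A\subset\R^E$ be the open convex set where they are all
positive. Its image is the given class, and two of its points have the same
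image exactly when they differ by a constant in $2\pi\Z$. So prescribing
$\theta(e_0)$ amounts to fixing one value of $\delta_{e_0}$. For the edge
$e=uv$ between the faces $t=uvw$ and $t'=vux$, put
\[
\Phi_e(\delta)=J_t(uv)+J_{t'}(vu).
\]
The three numbers $J_t$ of a face add up to $0$, so $\sum_e\Phi_e=0$.

\emph{Packings correspond to zeros of $\Phi$.} For each face, (4.1) gives
three planar bodies, unique up to a common homothety. They are separated by
their common tangents, and the three arcs between the contact points bound a
curvilinear triangle. Glue these triangles to the sets $P_v^{[k_v]}$ along
the corresponding arcs, by homotheties. The equation $\Phi_{uv}=0$ says that
the two faces at $uv$ give $P_u$ and $P_v$ the same relative size. In that
case the two bodies and the two cusps at the contact point fit together into
a planar chart. So a zero of $\Phi$ yields a dilation surface with a packing
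that realizes $T$.

Conversely, given a packing, a primitive of $\omega$ maps the boundary of an
interstice homeomorphically onto the boundary of such a triangle. It is
therefore univalent on the interstice. Hence $\Phi=0$, and the packing is
the one just constructed from its direction system.

It now suffices to show that $\delta\mapsto(\Phi(\delta),\delta_{e_0})$ is a
bijection from $\mathcal A$ onto $\{y\in\R^E:\sum y_e=0\}\times\R$. Both
spaces have dimension $|E|$. By invariance of domain, we need only show that
the map is injective and proper.

\emph{Injectivity.} Let $\delta\ne\delta'$ and
$\delta_{e_0}=\delta'_{e_0}$. We may assume that
$E^+=\{e:\delta'_e>\delta_e\}$ is not empty. Pass from $\delta$ to $\delta'$
within $\mathcal A$ by small steps, each moving one coordinate toward its
final value. We follow the sum of the $J_t$ over the edges of $t$ that lie
in $E^+$, using Lemma~4.2(1). If there is one such edge, the sum strictly
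increases. If there are two, then $J_t$ strictly decreases on the third, so
again the sum strictly increases. Otherwise the sum is $0$. Since
$e_0\notin E^+$, some face is of one of the first two kinds. Therefore
$\sum_{E^+}\Phi_e(\delta')>\sum_{E^+}\Phi_e(\delta)$.

\emph{Properness.} Suppose that $\Phi$ and $\delta_{e_0}$ stay bounded. Then
so does $\delta$, because its values on two edges of a face differ by less
than $\pi$. In each face, normalize the solution $r_{u,t}$ of (4.1) so that
its least entry is $1$. Collecting terms by corners gives
\[
\sum_e\delta_e\Phi_e=\sum_{u,t}(\alpha^0_{u,t}-\alpha_{u,t})\log r_{u,t}.
\]
Take $\eps=\frac12\min\alpha^0$. At a corner with $\alpha_{u,t}\ge\eps$, the
number $r_{u,t}$ is bounded, by Lemma~4.2(2). Every other corner contributes
at least $\eps\log r_{u,t}\ge0$. Hence all the $r_{u,t}$ are bounded. Now
apply Lemma~4.2(2) at the largest angle of each face. The chords at the
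other two corners are bounded below, and so are their angles. Thus $\delta$
stays in a compact subset of $\mathcal A$.
\end{proof}

\subsection*{Translation Surfaces Are Not Enough}

\begin{proclaim}{4.3 Proposition}
For every triangulation $T$ of genus $2$ there are strictly convex smooth
disks $P_v$ such that no packing of copies of them realizes $T$ on a
translation surface.
\end{proclaim}

\begin{proof}
Let $\mathcal S$ be the space of tuples $(P_v)$ of positively curved convex
bodies whose support functions are positive trigonometric polynomials of
degree at most $|V|$. It is an open subset of a Euclidean space. There are
only countably many classes. So it suffices to show, for each class, that
the tuples with a translation packing in that class form a null set.

On $\mathcal S$ the map $\Phi$ is smooth. By positive curvature, the proof
of Lemma~4.2(1) gives strict signs for the partial derivatives of $J_t$, and
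the injectivity argument applies to the differential of
$(\Phi,\delta_{e_0})$. Hence the zeros of $\Phi$ form a manifold,
parametrized by $\mathcal S\times\R$. On it $J$ is a $1$-cocycle, and we
have a smooth map $[J]$ to $H^1(T;\R)\cong\R^4$. This map vanishes at the
translation packings. We claim that its rank at each of its zeros is at
least $2$. Its zero set then lies locally in a submanifold of codimension
$2$, and projects to a null set in $\mathcal S$.

Where $[J]=0$ we can choose sizes $r_v$ that do not depend on the face.
Given a $1$-cocycle $\lambda$, choose numbers $\lambda_{v,t}$ with
$\lambda_{u,t}-\lambda_{v,t}=\lambda(uv)$. We seek a first order variation
of the shapes, with $\theta$ fixed, for which $\dot J_t=\lambda$ in every
face. By (4.1) this means
\[
\sum_{v\in t}r_v\dot d_{v,t}=-\sum_{v\in t}r_v\lambda_{v,t}d_{v,t}
\qquad\text{for all }t. \tag{4.3}
\]
We vary only the shapes with $k_v=1$. The contact normals of such a shape
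are distinct. So, by Hermite interpolation of the support function, the
$\dot d_{v,t}$ can be any vectors with $\sum_t\dot d_{v,t}=0$.

By (3.1), at most two vertices have $k_v>1$. Since $T$ is $3$-connected, the
incidence graph between all faces and the remaining vertices is connected.
Equation (4.3) asks for a flow on that graph with given divergence. It is
solvable when the right hand sides add up to $0$, and this imposes two real
linear conditions on $\lambda$. The resulting variation has $\dot\Phi=0$ and
$[\dot J]=[\lambda]$. So the rank is at least $4-2$.
\end{proof}

\section{Two Estimates}

Let $\overline G$ be a compact bordered Riemann surface, with interior $G$
and boundary curves $C_1,\dots,C_n$. Call a harmonic function on $G$
\emph{balanced} if its flux around each $C_j$ is zero.

\begin{proclaim}{5.1 Oscillation Lemma}
If $\phi$ is balanced and continuous on $\overline G$, then
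$\osc_G\phi\le\sum_j\osc_{C_j}\phi$.
\end{proclaim}

\begin{proof}
Suppose that a regular value $c\in\phi(G)$ lies in none of the intervals
$\phi(C_j)$. Then $\{\phi>c\}$ is bounded by some of the $C_j$ and by the
level set $\{\phi=c\}$. The flux through this level set is not zero, a
contradiction. So the intervals cover the range of $\phi$.
\end{proof}

In particular, a balanced function that is constant on each $C_j$ is
constant. By linear algebra, any $n$ fluxes with sum $0$ belong to a
harmonic function that is constant on each $C_j$, and this function is
unique up to an additive constant.

\begin{proclaim}{5.2 Length Lemma}
Let $f$ be holomorphic in $U=\{|z|<2,\ \operatorname{Im}z>0\}$ and continuous
up to $(-2,2)$, with $f'\ne0$ and $\osc_U\arg f'\le M$. Suppose that on
$(-2,2)$ it runs monotonically clockwise along the boundary of a smooth disk
$P$, at most $k$ times around. Then
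\[
C^{-1}|f'(i)|\le\operatorname{length}f([-1,1])\le C|f'(i)|,
\qquad |f(0)-f(i)|\le C|f'(i)|.
\]
Length is counted with multiplicity. The constant depends only on $M$, $k$,
the chord-arc constant of $\partial P$, and the ratio of the perimeter of
$P$ to its inradius.
\end{proclaim}

\begin{proof}
Normalize so that $f'(i)=1$. Transfer $\log f'$ to the unit disk, with $i$
going to $0$. Its imaginary part is bounded, so its boundary values and its
radial maximal function are bounded in $L^2$. The lower bound follows from
Jensen's inequality.

The maximal function gives hyperbolic geodesics of $U$, from $i$ to points
$x_1\in(-\frac32,-1)$ and $x_2\in(1,\frac32)$, on which $|f'|\le C$. They
form a crosscut whose image has length at most some $C_1$. It remains to
bound the length $\ell$ of $f([x_1,x_2])$. This is immediate if the
perimeter of $P$ is below a given constant, so assume that it is large.

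The points $f(x_1)$ and $f(x_2)$ are joined by an arc of $\partial P$ of
length at most some $C_2$. Closed up by this arc, $f([x_1,x_2])$ goes
$j\ge0$ times clockwise around $P$. Since $P$ is large, it contains a point
at distance more than $C_1+C_2$ from $\partial P$. The part of $U$ below the
crosscut has a boundary whose image winds $-j$ times around this point. By
the argument principle $j=0$, and hence $\ell\le C_2$.
\end{proof}

\section{Conformal Mappings of Bordered Surfaces}

From now on each $C_j$ is oriented with $G$ on its right, that is,
counterclockwise around the hole.

\begin{proclaim}{6.1 Mapping Theorem}
Let $\xi$ be a direction field on $\overline G$, continuous except at
finitely many points of $G$, where it has nonzero index. Suppose that the
tangent of $C_j$ makes $k_j\ge1$ turns relative to $\xi$. Let $p\in G$ be a
nonsingular point, and let $P_1,\dots,P_n$ be shapes, where $P_j$ has
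interior if $k_j>1$. Then $G$ embeds conformally in a closed Riemann surface
$X$ with a dilation structure $\omega$, so that
\begin{enumerate}
\item $X-G$ is the disjoint union of $k_j$-fold copies $Q_j$ of the $P_j$,
with $Q_j$ corresponding to $C_j$;
\item on $G$, the direction field of $\omega$ has the same singular points
as $\xi$, and is homotopic to $\xi$ by a homotopy that is fixed at $p$.
\end{enumerate}
If the $P_j$ are strictly convex with $C^\infty$ boundaries, the solution is
unique up to isomorphism.
\end{proclaim}

\begin{proof}
\textsc{Step 1}, \emph{a reference structure.} Deform $\xi$ to a smooth field
which agrees near each singular point with the field of some $z^d\,dz$. The
Laplacian of its angle is then a well defined smooth $2$-form on
$\overline G$. By solving Poisson's equation we can rotate the field into
that of a dilation structure $\eta$, smooth up to the boundary.

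Continuation around $C_j$ multiplies $\eta$ by a positive number, and the
product of these $n$ numbers is $1$. By the remark after Lemma~5.1, a
further harmonic rotation makes each of them $1$. After a constant rotation,
the homotopy from $\xi$ can be taken fixed at $p$. We now look for $\omega$
in the form (2.1), with $\phi$ balanced and $\phi(p)=0$.

Choose disjoint collars $\{1\le|z|\le R\}$ of the $C_j$, avoiding $p$ and
the singular points. On $C_j$ put $z=e^{ix}$ and
$\eta(\partial_x)=\exp(\sigma_j+i\vartheta_j)$. The functions $\sigma_j$ and
$\vartheta_j(x)-k_jx$ are smooth and periodic.

\textsc{Step 2}, \emph{analytic shapes.} Suppose that each $P_j$ is bounded
by an analytic Jordan curve. Let $\Psi_j$ be its exterior Riemann map, with
positive derivative at $\infty$. The curves
$\gamma_j(x)=\tau\Psi_j(e^{ix}/\tau)$, $0\le\tau\le1$, form a smooth family
of Jordan curves, from a circle at $\tau=0$ to $\partial P_j$ at $\tau=1$.
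Write $\gamma_j'=\exp(L_j+i\Theta_j)$, with $L_j$ and $\Theta_j(x)-x$
periodic. Our unknowns are the boundary correspondences $h_j(x)=k_jx+y_j(x)$,
where $y=(y_j)$ lies in the H\"older space $\mathcal B=C^{1/2}(\R/2\pi\Z)^n$.

Given $y$ and $\tau$, there are unique constants $c_j$ for which the
harmonic function $\phi$ with boundary values
$\Theta_j(h_j)-\vartheta_j+c_j$ is balanced and vanishes at $p$. Then $\psi$
is single-valued in each collar. Define $\hat h_j$ by
\[
\hat h_j'=b_j\exp\bigl(\psi+\sigma_j-L_j(h_j)\bigr),\qquad
\operatorname{mean}(\hat h_j-h_j)=c_j, \tag{6.1}
\]
where $b_j>0$ is chosen so that $\int_0^{2\pi}\hat h_j'=2\pi k_j$. Put
$\Lambda_\tau(y)=(\hat h_j(x)-k_jx)_j$. Conjugation is bounded on H\"older
spaces. So $\Lambda$ is continuous in $(\tau,y)$ and takes bounded sets to
bounded subsets of $C^{1,1/2}$. It is therefore a compact map.

At a fixed point the $h_j$ are increasing and $c_j=0$, and on $C_j$ we have
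$\omega(\partial_x)=b_j^{-1}(\gamma_j\circ h_j)'$. So $\omega$ has a
single-valued primitive in the collar, which runs $k_j$ times around a
homothetic image of $\gamma_j$. This primitive extends across $C_j$ by
reflection, with nonzero derivative. For $\tau=1$ we can use it to glue in
$P_j^{[k_j]}$, and we obtain $X$.

The Leray--Schauder theorem \cite[Theorem~11.6]{GT} says that if a compact
homotopy of maps of a Banach space starts at the zero map, and all its fixed
points lie in a bounded set, then the final map has a fixed point. We use
the homotopy $s\Lambda_0$, $0\le s\le1$, followed by $\Lambda_\tau$,
$0\le\tau\le1$. At any fixed point of this homotopy the $h_j$ are
increasing. So the $y_j$ have bounded oscillation, and $\phi$ is bounded by
Lemma~5.1. It follows that $\operatorname{mean}y_j+c_j$ is bounded, and this
is the mean of $\hat h_j-k_jx$. It remains to bound $\hat h_j'$.

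Consider first a fixed point of $s\Lambda_0$. Here $L_j$ is constant and
$\Theta_j(x)=x+\pi/2$. For $|z|>1$ let
\[
W(z)=\frac1\pi\int_0^{2\pi}\log(1-e^{ix}/z)\,h_j'(x)\,dx .
\]
On $C_j$ we have $\operatorname{Im}W=y_j-\operatorname{mean}y_j$, while
$\operatorname{Re}W$ has mean $0$ and is at most $2k_j\log2$. The imaginary
part of $\psi+i\phi-W$ is bounded in the collar, and on $C_j$ it differs by
a constant from a fixed smooth function. So its real part has bounded
oscillation on $C_j$. Hence $\psi\le\operatorname{mean}\psi+C$ there, and
Jensen's inequality bounds $\hat h_j'$.

Now consider a fixed point of $\Lambda_\tau$. Since $\phi$ is bounded,
Lemma~5.2 applies to the primitive of $\omega$ on all small half disks
centered on $C_j$, in the coordinate $\log z$, with a uniform constant. Also
$|\nabla\psi|\le C/\operatorname{dist}(\cdot,C_j)$ near $C_j$. Therefore
$h_j$ has comparable increments on adjacent intervals of equal length. This
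bounds $y_j$ in some H\"older norm. So $\psi$ has bounded oscillation on
$C_j$, and (6.1) bounds $\hat h_j'$. This proves existence for analytic
shapes.

\textsc{Step 3}, \emph{arbitrary shapes.} Let
$P_j^1\supset P_j^2\supset\cdots$ be analytic disks that decrease to $P_j$,
bounded by level curves of its exterior Riemann map. Let $\omega_\nu$ and
$\phi_\nu$ be solutions for the $P_j^\nu$. We pass to subsequences freely,
and drop the index $j$.

Map the union of the open collar $B=\{1<|z|<R\}$ and the copy of $P^\nu$
conformally onto the unit disk $\D$, sending the point $w=0$ of the copy to
$0$. Let $K_\nu$ be the image of the copy, and let $g_\nu:B\to\D-K_\nu$ be
the restriction of the map. On $\D$ we have $\omega_\nu=dF_\nu$, where
\[
F_\nu(0)=0,\qquad F_\nu'(\zeta)=\zeta^{k-1}e^{H_\nu(\zeta)},\qquad
\operatorname{Re}H_\nu(0)=0 .
\]
By reflection $g_\nu$ is univalent on $\{1<|z|<R^2\}$, where it omits $0$
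and $\infty$. It maps $\{|z|=R\}$ onto the unit circle. So $g_\nu$ converges
to a univalent map $g_\infty$. With a suitable branch of $H_\nu$, the
functions
\[
\phi_\nu-\operatorname{Im}H_\nu\circ g_\nu=\arg(g_\nu^{k-1}\,dg_\nu/\eta)
\tag{6.2}
\]
are therefore uniformly bounded on compact subsets of $\{1<|z|\le R\}$.

Fix $1<\rho<\rho'<R$. Let $M_\nu$ be the maximum of $|\phi_\nu|$ outside all
the collars $\{|z|<\rho\}$. Since $\phi_\nu(p)=0$, Harnack's inequality
gives $|\phi_\nu|\le qM_\nu$ on the circles $|z|=\rho'$, with a fixed $q<1$.
By (6.2) and the maximum principle for $\operatorname{Im}H_\nu$, we get
$|\phi_\nu|\le qM_\nu+C$ on the circles $|z|=\rho$. So $M_\nu\le qM_\nu+C$,
and $M_\nu$ is bounded. Consequently $\phi_\nu\to\phi$ on $G$ and
$F_\nu\to F$ on $\D$, locally uniformly, with $F'=\zeta^{k-1}e^H$.

The continua $K_\nu$ stay in a compact subset of $\D$. Their diameters are
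bounded below, because the modulus of $\D-K_\nu$ is fixed. So the numbers
$r_\nu$ with $F_\nu(K_\nu)=r_\nu P^\nu$ have a finite positive limit, and
after rescaling we may assume that $r_\nu=1$.

On a fixed disk that contains all the $K_\nu$ compactly, we can write
$F_\nu=F\circ\lambda_\nu$, with $\lambda_\nu$ univalent and tending to the
identity. To define $\lambda_\nu$, use the $k$-th roots of $F_\nu$ and $F$
as coordinates near $0$, and local inverses of $F$ elsewhere. Thus
$\lambda_\nu(K_\nu)$ is the image of $(P^\nu)^{[k]}$ under a conformal
embedding $s_\nu$ with $s_\nu(0)=0$ and $F(s_\nu(w))=w^k$.

Only $k$ germs at $0$ satisfy these equations. Since the disks
$(P^\nu)^{[k]}$ are nested, we may assume that all the $s_\nu$ are
restrictions of the first one, $s$. Hence $K_\nu$ converges in the Hausdorff
metric to $K=s(P^{[k]})$, which is a $k$-fold copy of $P$ for $dF$. Its
complement is connected, so $g_\infty(B)=\D-K$ by Carath\'eodory's kernel
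theorem. Gluing the disks $(\D,dF)$ to $(G,e^{\psi+i\phi}\eta)$ by the maps
$g_\infty$ gives $(X,\omega)$.

\textsc{Step 4}, \emph{uniqueness.} Let the $P_j$ be strictly convex and
$C^\infty$, and let $\phi,\tilde\phi$ belong to two solutions. They are
smooth on $\overline G$. On $C_j$ we have $\phi=\Theta(h)-\vartheta_j$,
where now $h$ is a lift of the arclength parameter of $\partial P_j$ and
$\Theta$ is the strictly increasing tangent angle. The same holds for
$\tilde\phi$ and $\tilde h$. By the Cauchy--Riemann equations, the outward
normal derivative of $\chi=\phi-\tilde\phi$ is
\[
\partial_n\chi=\partial_x(\psi-\tilde\psi)=\partial_x\log(h'/\tilde h').
\]
On $C_j$, $\chi>0$ means $h>\tilde h$. At the beginning of a maximal arc
where this holds we have $h'\ge\tilde h'$, and at its end
$h'\le\tilde h'$. So the integral of $\partial_n\chi$ over the arc is at most
$0$. Over all of $C_j$ it is $0$. By Green's formula,
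\[
0\ge\int_{\partial G\cap\{\chi>0\}}\partial_n\chi
=\lim_{\eps\to0}\int_{\partial G}\min(\chi^+/\eps,1)\,\partial_n\chi
=\lim_{\eps\to0}\frac1\eps\int_{\{0<\chi<\eps\}}|\nabla\chi|^2 .
\]
Now $\chi(p)=0$. If $\chi$ does not vanish identically, then its zero set
has a regular point in $G$, and the last limit is positive. Hence
$\phi=\tilde\phi$ and $h=\tilde h$, and the two solutions are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary 6.2]
Cap the boundary curves with disks. On the closed surface there is a
direction field of index $-d$ at each point of order $d$ of the divisor, and
nonsingular elsewhere, because these indices add up to $2-2g$. It has
$k_j=1$ for every $j$. Apply Theorem~6.1.
\end{proof}

In genus $0$, a field with a single singular point, of index $2$, gives
$(\hat\C,dz)$ and the theorem of Brandt and Harrington.

\section{Packing Smooth Disks}

\begin{proclaim}{7.1 Surface Packing Theorem}
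Let a graph be embedded in a closed surface of genus $g$, and let a smooth
disk $P_v$ be given for each vertex. Then the graph is realized on a
dilation surface of genus $g$ by a packing of $k_v$-fold copies $Q_v$ of the
$P_v$, where $\sum_v(k_v-1)\le\max(0,2g-2)$.
\end{proclaim}

We may assume that the graph is a triangulation $T$. We shall apply the
Mapping Theorem to a surface that has a long channel for each edge, and let
the channels become infinitely long.

\subsection*{The Stretched Surfaces}
Start with a packing of copies of round disks that realizes $T$ on a
dilation surface $(X_0,\eta)$. For $g\ge1$ it is given by Lemma~3.2 and
Theorem~4.1. For $g=0$ it is given by the Circle Packing Theorem, with
$\infty$ in an interstice. Let $k_v$ be its multiplicities.

Near each contact point, flatten both circles slightly, keeping them
$C^\infty$, so that they run along opposite sides of a small rectangle.
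Remove the interiors of the flattened disks, and cut each small rectangle
across its middle, from one disk to the other. The surface falls into
\emph{cores}, one for each face $t$. A core is a disk bounded by three cuts
and three \emph{sides} $(v,t)$, $v\in t$. Orient the sides with the core on
the right. The tangent of the side $(v,t)$, measured by $\eta$, turns
through an angle $\alpha_{v,t}>0$.

Now put the cores together again, inserting at each edge $e$ a rectangle
$R_e$ that is $N$ times as long as the cut. We identify $R_e$ with
$[0,N]\times[0,1]$, so that $\eta$ is a constant multiple of $dz$ on it.
This gives a bordered surface $\overline G_N$ with a dilation structure
$\eta$, which has a single-valued representative near each boundary curve.

Apply Theorem~6.1 to $\overline G_N$, the direction field of $\eta$, and the
$P_v$. We get a dilation surface $X_N=G_N\cup\bigcup Q_v$ with
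$\omega=e^{\psi+i\phi}\eta$ on $G_N$. The function $\phi$ is balanced and
vanishes somewhere. By Lindel\"of's theorem it is continuous on
$\overline G_N$, and on the boundary it is the difference of the tangent
angles measured by $\omega$ and by $\eta$. Its oscillation on each boundary
curve is thus bounded independently of $N$. By Lemma~5.1,
\[
|\phi|\le C. \tag{7.1}
\]
Since the $P_v$ are smooth, there is a bounded increasing function
$\varpi$, with $\varpi(0+)=0$, such that an arc of $\partial Q_v$ of length
$\ell$ turns through at most $\varpi(\ell/r_v)$ in absolute value. Here
$r_v$ is the size of $Q_v$.

Fix an edge $e=uv$. Suppose that $R_e$ has $Q_u$ along $y=0$ and $Q_v$ along
$y=1$, and that it meets the core $t$ at $x=0$ and the core $t'$ at $x=N$.
Let $f$ be a primitive of $\omega$ on the union of $R_e$ and these two
cores, scaled so that $\min(r_u,r_v)=1$. Put
\[
m(x)=\int_0^1\log|f'(x+iy)|\,dy .
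\]
The Cauchy--Riemann equations give
\[
m'(x)=\phi(x,1)-\phi(x,0), \tag{7.2}
\]
so $|m'|\le C$. By (7.1), $|\nabla\psi|$ is at most $C$ divided by the
distance to the boundary. Hence $m(x)=\log|f'(x+i/2)|+O(1)$.

The cores do not depend on $N$, so Lemma~5.2 yields the following, with
uniform constants.
\begin{itemize}
\item[(a)] Each horizontal side of $[x,x+1]\times[0,1]$ has an image of
length comparable to $e^{m(x)}$, and $|f(x+i)-f(x)|\le Ce^{m(x)}$. In
particular $\int_0^Ne^m\le C$, and both long sides of $R_e$ have images of
bounded length.
\item[(b)] Each side of the core $t$ has an image of length comparable to
$e^{m(0)}$. The same holds for $t'$ and $e^{m(N)}$.
\end{itemize}

Let $s_t$ be the total length of the images of the three sides of the core
$t$, and put $a_{v,t}=\log(r_v/s_t)$. This does not depend on the scaling of
$f$. By (b), $a_{v,t}\ge-C$. The next lemma is the place where the
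positivity of the $\alpha_{v,t}$ is used.

\begin{proclaim}{7.2 Size Lemma}
The numbers $a_{v,t}$ stay bounded as $N\to\infty$.
\end{proclaim}

\begin{proof}
Suppose that $A=\max a_{v,t}$ tends to $\infty$ along a subsequence. Let
$\Delta_{v,t}$ be the increment of $\phi$ along the side $(v,t)$. The image
of this side turns through $\alpha_{v,t}+\Delta_{v,t}$, and so
$|\alpha_{v,t}+\Delta_{v,t}|\le\varpi(Ce^{-a_{v,t}})$. Therefore
\[
\sum a_{v,t}\alpha_{v,t}+\sum a_{v,t}\Delta_{v,t}=o(A). \tag{7.3}
\]
The first sum is at least $A\min\alpha-C$. We reach a contradiction by
showing that the second sum is at least $-o(A)$.

Group its terms by rectangles. The four corners of $R_e$ contribute
\[
a_{v,t}\phi(0,1)-a_{u,t}\phi(0,0)-a_{v,t'}\phi(N,1)+a_{u,t'}\phi(N,0).
\]
By (b), $a_{v,t}=\log r_v-m(0)+O(1)$, and similarly for the other three
coefficients. By (7.1) and (7.2), the contribution is therefore
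\begin{multline*}
m(N)m'(N)-m(0)m'(0)\\
+\bigl(\phi(N,0)-\phi(0,0)\bigr)\log r_u
-\bigl(\phi(N,1)-\phi(0,1)\bigr)\log r_v+O(1).
\end{multline*}
By (a), each of the two terms with a logarithm is at most
$\varpi(C/r)\log r$ in absolute value, where $0\le\log r\le A+C$. So these
terms are $o(A)$.

Both $m(0)$ and $m(N)$ lie between $-A-C$ and $C$. Pass to a subsequence on
which
\[
m(0)/A\to-\mu_0,\quad m(N)/A\to-\mu_1,\quad m'(0)\to\beta_0,\quad
m'(N)\to\beta_1 .
\]
Then $\mu_0,\mu_1\ge0$, and we must show that
$\mu_0\beta_0-\mu_1\beta_1\ge0$. This is clear unless $\mu_0\beta_0<0$ or
$\mu_1\beta_1>0$. The two cases are exchanged by $x\mapsto N-x$, so assume
that $\mu_0>0$ and $\beta_0<0$.

As long as $m'\le\beta_0/2$ on $[0,x]$, we have
$\int_0^xe^m\le2e^{m(0)}/|\beta_0|$, which tends to $0$. By (a), both long
sides then have images of length $o(1)$ over $[0,x]$, and so they turn
through $o(1)$. By (7.2), $m'=\beta_0+o(1)$ on $[0,x]$, uniformly in $x$.
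By continuity this persists up to $x=N$. Hence $\beta_1=\beta_0$ and
$m(N)\le m(0)$, so that $\mu_1\ge\mu_0$. Thus
$\mu_0\beta_0-\mu_1\beta_1=|\beta_0|(\mu_1-\mu_0)\ge0$.
\end{proof}

With our scaling of $f$, it follows that $\log r_u$, $\log r_v$, $m(0)$ and
$m(N)$ are all bounded.

\begin{proclaim}{7.3 Contact Lemma}
There is a $\rho>0$ such that, for large $N$, $X_N$ contains disjoint open
sets $B_e$, $e\in E$, with the following properties. For $e=uv$, $f$ extends
to a homeomorphism of $B_e$ onto a round disk of radius $\rho$. In this
disk, $\partial Q_u$ and $\partial Q_v$ are graphs of slope at most $1/10$
over a common axis, and both pass within $o(1)$ of the center. The region
between them lies in $R_e$, and the two outer regions lie in $Q_u$ and
$Q_v$.
\end{proclaim}

\begin{proof}
Let $m$ attain its minimum at $x_e$. By (a), $e^{m(x_e)}\le C/N$. So $x_e$ is
an interior point, $\phi(x_e,1)=\phi(x_e,0)$ by (7.2), and
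$|f(x_e+i)-f(x_e)|\to0$.

For small $\delta>0$ let $I$ be the interval of those $x$ with
$|\int_{x_e}^xe^m|\le\delta$, and let $I'$ be its $L$-neighborhood. Since
$|m'|\le C$, both $\sup_{I'}e^m$ and $\int_{I'}e^m$ are at most $C_L\delta$
for large $N$. Choose first $L$ large and then $\delta$ small. Then
$I'\subset(0,N)$. By (a), $\phi$ is nearly equal to $\phi(x_e,0)$ on both
long sides over $I'$. By (7.1) and harmonic measure, we can make
$|\phi-\phi(x_e,0)|<1/20$ on $I\times[0,1]$.

So $f$ is univalent on this rectangle. The sides of its image are within the
angle $1/20$ of two perpendicular axes. By (a), the two long sides extend a
distance at least $\delta/C$ each way from $x_e$. A small enough disk
centered at $f(x_e)$ therefore misses the two ends. It meets the planar
images of $Q_u$ and $Q_v$ only in the regions beyond these two sides,
because the sizes are bounded below and the $P_v$ are smooth. Let $B_e$
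consist of the corresponding parts of $R_e$, $Q_u$ and $Q_v$. On a given
$\partial Q_v$, the positions of the $B_e$ are separated by sides of cores,
whose lengths relative to $r_v$ are bounded below. So the $B_e$ are disjoint
if $\rho$ is small.
\end{proof}

\subsection*{Passing to the Limit}
We use the Cheeger--Gromov compactness theorem (see \cite{Pe}) in the
following form. Suppose that a sequence of closed Riemannian surfaces has
bounded diameter, area bounded below, and a uniform bound for the curvature
and for each of its covariant derivatives. Then a subsequence, pulled back
by diffeomorphisms to a fixed surface, converges smoothly.

\begin{proof}[Proof of Theorem 7.1]
Let $g\ge1$. We put a conformal metric on $X_N$. Cut each $R_e$ along the
segment through the center of $B_e$ that is perpendicular to the axis. This
divides $G_N$ into disks $H_t$, one for each face. On $H_t$ take the metric
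$|df|/s_t$. The two metrics that meet in $B_e$ have a bounded constant
ratio. Interpolate between their logarithms by a fixed smooth function of
the coordinate along the axis, within distance $\rho/2$ of the center.

The same formulas define the metric on an inner collar of $\partial Q_v$, of
a fixed small relative width. With a fixed cutoff function, join it to a
fixed smooth conformal metric on $P_v^{[k_v]}$. Away from the cone points
the result is $e^\lambda|df|$ in suitably scaled charts, with $\lambda$ and
all its derivatives bounded uniformly in $N$. Near the cone points it does
not depend on $N$. This gives the curvature bounds.

The copies have bounded diameters, and their areas are bounded below. The
boundary of $H_t$ has bounded length, so $f(H_t)$ has bounded diameter, and
a straight line from any point of $H_t$ reaches $\partial H_t$ within a
bounded distance. Hence the diameter of $X_N$ is bounded.

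So a subsequence converges to a surface $X$ of genus $g$. Away from the cone
points, the unit direction fields of $\omega$ have bounded derivatives of
all orders, and we may assume that they converge. The limit field is again
harmonic. The inclusions $P_v^{[k_v]}\to X_N$ are conformal, preserve
directions, and have derivatives bounded above and below. We may assume that
they converge to maps $\iota_v$ with the same properties. Thus $X$ is a
dilation surface, and each $\iota_v$ is an immersion that carries $d(w^{k_v})$
to its dilation structure. If $g=0$, we get the same conclusion directly:
normalize one copy by a homothety of the plane, and use Lemmas 7.2 and 7.3.

By Hurwitz's theorem the $\iota_v$ embed the interiors disjointly. So at
most two boundary points of the sets $P_v^{[k_v]}$ can have the same image,
and none has the image of an interior point. Lemma~7.3 gives a contact point
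for each edge. On each $\partial P_v^{[k_v]}$ these points are distinct, and
they occur in the cyclic order prescribed by $T$. Join them to $0$ by
disjoint arcs in the interior. This embeds the graph of $T$ in $X$, with its
own cyclic orders. Since $X$ has genus $g$, the complementary regions are
the faces of $T$. The arcs divide each $P_v^{[k_v]}$ into sectors, one for
each face at $v$.

It remains to exclude unwanted contacts. Suppose that
$\iota_u(q)=\iota_v(q')$, where $(u,q)\ne(v,q')$, and that this point is not
one of the chosen contacts. Then it lies inside a face $t$, and $u$ and $v$
are vertices of $t$. If $u\ne v$, they are adjacent, and the contact is
allowed. If $u=v$, then $q$ and $q'$ belong to the same sector. A primitive
of $\omega$ on $t$ has the form $rw^{k_u}+b$ on this sector, so $q$ and $q'$
lie over the same point of $\partial P_u$. Their neighborhoods in
$P_u^{[k_u]}$ then have overlapping images, which contradicts the
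injectivity on the interior.

So each $\iota_v$ is an embedding. The images are $k_v$-fold copies of the
$P_v$, and they form a packing that realizes $T$. The bound on the $k_v$ is
(3.1) when $g\ge1$, and all the $k_v$ equal $1$ when $g=0$.
\end{proof}

\begin{thebibliography}{Sch3}

\bibitem[BG]{BG} D.~Barnette and B.~Gr\"unbaum, \emph{On Steinitz's theorem
concerning convex 3-polytopes and on some properties of planar graphs},
Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem[Br]{Br} M.~Brandt, \emph{Ein Abbildungssatz f\"ur endlich-vielfach
zusammenh\"angende Gebiete}, Bull. Soc. Sci. Lett. \L\'od\'z 30 (1980).

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{Un principe variationnel
pour les empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem[CMS]{CMS} R.~Courant, B.~Manel and M.~Shiffman, \emph{A general
theorem on conformal mapping of multiply connected domains}, Proc. Nat.
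Acad. Sci. USA 26 (1940), 503--507.

\bibitem[Du]{Du} P.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press,
1970.

\bibitem[DFG]{DFG} E.~Duryev, C.~Fougeron and S.~Ghazouani, \emph{Dilation
surfaces and their Veech groups}, J. Mod. Dyn. 14 (2019), 121--151.

\bibitem[GT]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GKL]{GKL} D.~Gon\c calves, K.~Knauer and B.~L\'ev\^eque, \emph{On
the structure of Schnyder woods on orientable surfaces}, arXiv:1501.05475.

\bibitem[Ha]{Ha} A.~Harrington, \emph{Conformal mappings onto domains with
arbitrarily specified boundary shapes}, J. Analyse Math. 41 (1982), 39--53.

\bibitem[Ko]{Ko} P.~Koebe, \emph{Kontaktprobleme der konformen Abbildung},
Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. 88 (1936), 141--164.

\bibitem[Le]{Le} A.~Levonian, \emph{Existence of circle packings on
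translation surfaces}, arXiv:2401.10248.

\bibitem[Mi]{Mi} N.~Mishra, \emph{On the uniqueness of certain types of
circle packings on translation surfaces}, arXiv:2501.12552.

\bibitem[Pe]{Pe} P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer,
2016.

\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal
Maps}, Springer, 1992.

\bibitem[Ri]{Ri} I.~Rivin, \emph{Euclidean structures on simplicial surfaces
and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem[Sch1]{Sch1} O.~Schramm, \emph{Combinatorically prescribed packings
and applications to conformal and quasiconformal maps}, arXiv:0709.0710.

\bibitem[Sch2]{Sch2} O.~Schramm, \emph{Existence and uniqueness of packings
with specified combinatorics}, Israel J. Math. 73 (1991), 321--341.

\bibitem[Sch3]{Sch3} O.~Schramm, \emph{Conformal uniformization and
packings}, Israel J. Math. 93 (1996), 399--428.

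\bibitem[Th]{Th} W.~Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, Princeton lecture notes.

\bibitem[Ve]{Ve} W.~Veech, \emph{Flat surfaces}, Amer. J. Math. 115 (1993),
589--689.

\end{thebibliography}
\end{document}
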